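\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Alg}{\mathfrak U}
\newcommand{\Aloc}{\mathfrak U_{\rm loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bz}{{\boldsymbol 0}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A short proof of almost everywhere ergodicity\\ in quantum lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
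\maketitle

\begin{abstract}
Ampelogiannis and Doyon proved that, on a quantum spin lattice, the average of an observable along a space-time ray tends to its ensemble average, for every rational direction and almost every speed. In KMS states the convergence holds in the strong operator topology. We give a proof of about one page, whose only input from ergodic theory is von Neumann's mean ergodic theorem. The idea is to integrate over the inverse speed. This separates the ray average into a time average and a space average, and ergodicity in space then determines the result. One Cauchy--Schwarz inequality gives the KMS statement. The Lieb--Robinson bound is not used, and so the theorems hold for every strongly continuous homogeneous dynamics. The same argument covers oscillatory averages.
\end{abstract}

\section{Introduction}

This paper is about long-time averages in quantum spin systems on $\Z^D$, treated in the $C^*$ algebraic framework \cite{BR1,BR2}. Its purpose is to give a simple proof of the almost everywhere ergodicity theorem of Ampelogiannis and Doyon \cite{AD}. That theorem originates in Doyon's work on finite range chains \cite{D}. It is applied to hydrodynamic projections in \cite{AD2}, and is presented again in the recent thesis \cite[Chapter 3]{A}.

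The theorem concerns the average of an observable $A$ along the ray $t\mapsto(\floor{\bv t},t)$, in an invariant state $\omega$ with weak clustering properties in space. For every rational direction of $\bv$ and almost every speed, this average decorrelates from all observables at long times \cite[Theorem 3.2]{AD}. If $\omega$ also satisfies the Kubo--Martin--Schwinger (KMS) condition, the average converges strongly to $\omega(A)\one$ in the Gelfand--Naimark--Segal (GNS) representation \cite[Theorem 3.7]{AD}. We prove both statements in full, under weaker hypotheses.

The proof in \cite{AD} has three stages. The Lieb--Robinson bound \cite{LR} first shows that invariant factor states are ergodic outside a light-cone. Then, by rational approximation, translations along two different rays are combined into a translation outside the cone. This makes the invariant vectors of different rays orthogonal, apart from the cyclic vector, so that only countably many rays can be exceptional. Finally, mean-square and strong convergence are obtained from double time integrals of correlation functions, by repeated exchanges of limits with the Moore--Osgood theorem.

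We do not compare rays with each other, but integrate over them. A ray that takes time $s$ to advance by the lattice vector $\bn$ reaches the site $m\bn$ at time $ms$. As $s$ runs over $[0,b]$, this arrival time runs over the long interval $[0,mb]$. The integral over $s$ therefore performs a time average at each distant site, and the sum over $m$ that remains is a pure space average. Let $P_s$ be the projection onto the vectors invariant under the translation $(\bn,s)$, and $Q$ the projection onto the time invariant vectors. The observation just made is the identity
\begin{equation}\label{eq:idea}
 \int_0^b P_s\,ds=b\,P_0Q .
\end{equation}
Hence $P_s=P_0Q$ for almost every $s$. Ergodicity in space says that $P_0$ projects onto the cyclic vector, and then nothing needs to be known about $Q$ except that it fixes this vector.

This computation replaces the light-cone, the rational approximation and the orthogonality lemma. The third stage is shortened as well: we keep the norm convergence that von Neumann's theorem provides, so that no double time integral appears. As a by-product, the decay assumption on the interaction can be dropped, and the evolution defining the KMS condition need not commute with the physical one.

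There are close precedents in classical ergodic theory. Pugh and Shub \cite{PS} showed that the elements of an ergodic $\R^d$ action are ergodic outside countably many hyperplanes; see \cite{Sun} for a version without ergodicity and \cite{RRS} for directional versions. The conclusion $P_s=P_0Q$ is an analogue for $\Z\times\R$, and we claim no novelty for it as an abstract statement. Those results rest on the spectral theorem for group representations and on an analysis of measures on the dual group, neither of which is needed for \eqref{eq:idea}. The idea of varying the length of the time step is that of the ``multiplicative method'' of Bergelson, Leibman and Moreira \cite{BLM}, which contains the case of trivial space translation. We cut a ray into periods as in \cite{AD}. Our KMS step is a form of the standard fact that the GNS vector of a KMS state is separating \cite[Section 5.3.1]{BR2}. The contribution of this paper is the short route through \eqref{eq:idea}, and the removal of hypotheses that comes with it.

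Section \ref{sec:setup} fixes the setting and Section \ref{sec:overview} states the results. Section \ref{sec:factor} recalls why factor states satisfy our hypothesis. The proof of the main theorems occupies Sections \ref{sec:proof} and \ref{sec:kms}, and Section \ref{sec:osc} adds oscillations.

\section{The set-up}\label{sec:setup}

Each site of $\Z^D$ carries a full matrix algebra, and $\Alg_\Lambda$ is the tensor product of these over a finite set $\Lambda$. The union of the $\Alg_\Lambda$ is the algebra $\Aloc$ of local observables. Its norm completion $\Alg$ is a separable $C^*$ algebra. We write $|\cdot|$ for the $\ell_1$ norm and $\floor{\cdot}$ for the componentwise integer part. A \emph{rational direction} is a vector $\bq=\bn/|\bn|$ with $\bn\in\Z^D\setminus\{\bz\}$.

\begin{defn}[Dynamical system, invariant state]
A dynamical system $(\Alg,\iota,\tau)$ consists of an action $\iota$ of $\Z^D$ by $^*$-automorphisms with $\iota_\bn(\Alg_\Lambda)\subset\Alg_{\Lambda+\bn}$, and a strongly continuous action $\tau$ of $\R$ by $^*$-automorphisms that commutes with $\iota$. A state is invariant if both actions preserve it.
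\end{defn}

In \cite{AD} the evolution $\tau$ is further required to come from an exponentially decaying interaction. We make no such assumption.

Let $(H,\pi,\Omega)$ be the GNS representation of an invariant state $\omega$, with inner product linear on the right. Thus $\omega(A)=\langle\Omega,\pi(A)\Omega\rangle$, the subspace $\pi(\Aloc)\Omega$ is dense, and $H$ is separable. The formula
\begin{equation}\label{eq:U}
 U(\bn,t)\,\pi(A)\Omega=\pi(\iota_\bn\tau_tA)\Omega
\end{equation}
defines a unitary representation of $\Z^D\times\R$, which fixes $\Omega$ and is strongly continuous in $t$. All projections below are orthogonal, and $P_\Omega$ is the projection onto $\C\Omega$. The state is a \emph{factor state} if $\pi(\Alg)'\cap\pi(\Alg)''=\C\one$.

\begin{defn}[KMS state]
Let $\tau'$ be a strongly continuous one-parameter group of $^*$-automorphisms of $\Alg$, and $\beta\in\R$. A state $\omega$ is $(\tau',\beta)$-KMS if
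\begin{equation}\label{eq:kms}
 \omega(BC)=\omega\big(C\,\tau'_{i\beta}(B)\big)
\end{equation}
for all $B,C$ in some norm dense, $\tau'$-invariant $^*$-subalgebra $\mathfrak D$ of entire analytic elements.
\end{defn}

Both sides of \eqref{eq:kms} are continuous in $C$, so it holds for all $B\in\mathfrak D$ and $C\in\Alg$.

We will use the following classical result. Its short proof is recalled in Appendix \ref{app:vn}.

\begin{theorem}[von Neumann]\label{th:vn}
Let $V$ be a unitary operator and $(W_t)_{t\in\R}$ a strongly continuous unitary group on a Hilbert space. Let $P$ project onto the vectors fixed by $V$, and $Q$ onto those fixed by every $W_t$. For every vector $\psi$ we have, in norm,
\[
 \lim_{N\to\infty}\frac1N\sum_{m=0}^{N-1}V^m\psi=P\psi,
 \qquad
 \lim_{T\to\pm\infty}\frac1T\int_0^TW_t\psi\,dt=Q\psi .
\]
\end{theorem}

\section{Overview of the main results}\label{sec:overview}

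Fix a dynamical system $(\Alg,\iota,\tau)$. For a velocity $\bv=v\bq$, the ray average of $A\in\Alg$ is
\[
 \overline A^{\,T}=\frac1T\int_0^T\iota_{\floor{\bv t}}\tau_t(A)\,dt .
\]
The integrand is piecewise norm continuous, and $\|\overline A^{\,T}\|\le\|A\|$. Our clustering hypothesis involves space translations only.

\begin{defn}[Line-ergodic state]
An invariant state $\omega$ is line-ergodic if, for all $A,B\in\Aloc$ and $\bn\in\Z^D\setminus\{\bz\}$,
\begin{equation}\label{eq:line}
 \lim_{N\to\infty}\frac1N\sum_{m=0}^{N-1}\omega\big(\iota_{m\bn}(A)B\big)=\omega(A)\omega(B).
\end{equation}
\end{defn}

The \emph{space-like ergodic} states of \cite[Definition 3.1]{AD} are the invariant states that satisfy \eqref{eq:line} with $\iota_{m\bn}\tau_{m|\bn|/v}$ in place of $\iota_{m\bn}$, for every $v\in\R\cup\{\pm\infty\}$ with $|v|$ above some threshold. Taking $v=\infty$ shows that \textbf{every space-like ergodic state is line-ergodic}. So is every invariant factor state, by Proposition \ref{prop:factor}.

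\subsection{Results without the KMS condition}

\begin{theorem}[Almost everywhere ergodicity]\label{th:main}
Let $\omega$ be line-ergodic and $\bq$ a rational direction. There is a Lebesgue null set $\mathcal K_\bq\subset\R$ such that, for every $v\notin\mathcal K_\bq$ and all $A,B\in\Alg$,
\begin{equation}\label{eq:vector}
 \lim_{T\to\infty}\big\|\pi(\overline A^{\,T})\Omega-\omega(A)\Omega\big\|=0
\end{equation}
and
\begin{equation}\label{eq:main}
 \lim_{T\to\infty}\frac1T\int_0^T\omega\big(\iota_{\floor{\bv t}}\tau_t(A)B\big)\,dt=\omega(A)\omega(B).
\end{equation}
\end{theorem}

Equation \eqref{eq:main} is the conclusion of \cite[Theorem 3.2]{AD}. Behind it is a statement on invariant vectors, which contains \cite[Theorem 3.4]{AD}.

\begin{theorem}[Projection]\label{th:proj}
Let $\omega$ be line-ergodic and $\bn\in\Z^D\setminus\{\bz\}$. For almost every $v\in\R$, the only vectors fixed by $U(\bn,|\bn|/v)$ are the multiples of $\Omega$.
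\end{theorem}

The norm convergence \eqref{eq:vector} also gives mean-square ergodicity and the limits of all moments \cite[Theorems 3.5 and 3.6]{AD}. Limits in several times are always joint limits.

\begin{corollary}[Moments]\label{cor:moments}
In Theorem \ref{th:main}, for $v\notin\mathcal K_\bq$ and $A_1,\dots,A_r\in\Alg$,
\[
 \lim_{T_1,\dots,T_r\to\infty}\omega\big(\overline{A_1}^{\,T_1}\cdots\overline{A_r}^{\,T_r}\big)=\omega(A_1)\cdots\omega(A_r).
\]
\end{corollary}

\subsection{Results with the KMS condition}

\begin{theorem}[Strong operator convergence]\label{th:kms}
In Theorem \ref{th:main}, suppose that $\omega$ is also $(\tau',\beta)$-KMS for some $\tau'$ and $\beta$. Then for $v\notin\mathcal K_\bq$,
\[
 \lim_{T\to\infty}\big\|\pi(\overline A^{\,T})\Psi-\omega(A)\Psi\big\|=0
 \qquad\text{for all }A\in\Alg,\ \Psi\in H .
\]
\end{theorem}

This contains \cite[Theorem 3.7]{AD}. It applies in particular to every space invariant factor $(\tau,\beta)$-KMS state, since such a state is time invariant (by \cite[Proposition 5.3.3]{BR2} if $\beta\ne0$, and by uniqueness of the trace if $\beta=0$). We also recover \cite[Theorems 3.10 and 3.11]{AD}.

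\begin{corollary}\label{cor:kms}
In Theorem \ref{th:kms}, for $v\notin\mathcal K_\bq$ and arbitrary observables, $\pi([\overline A^{\,T},B])\to0$ strongly, and
\[
 \lim_{T_1,\dots,T_r\to\infty}
 \omega\big(A_1\overline{B_1}^{\,T_1}A_2\cdots\overline{B_r}^{\,T_r}A_{r+1}\big)
 =\omega(B_1)\cdots\omega(B_r)\,\omega(A_1\cdots A_{r+1}).
\]
\end{corollary}

\subsection{Results with oscillations}

For a wavenumber $\bk\in\R^D$ and a frequency $f\in\R$, put
\[
 \widetilde A^{\,T}=\frac1T\int_0^Te^{i(\bk\cdot\bv-f)t}\big(\iota_{\floor{\bv t}}\tau_t(A)-\omega(A)\one\big)\,dt .
\]
Besides \eqref{eq:line}, we now ask that for all $A,B\in\Aloc$, $\bn\ne\bz$ and $\theta\in\R\setminus2\pi\Z$,
\begin{equation}\label{eq:nonosc}
 \lim_{N\to\infty}\frac1N\sum_{m=0}^{N-1}e^{-im\theta}\,\omega\big(\iota_{m\bn}(A)B\big)=0 .
\end{equation}
This is the case $v=\infty$ of the non-oscillation condition in \cite[Definition 3.13]{AD}. The next result is the counterpart of \cite[Theorems 3.14 and 3.16]{AD}.

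\begin{theorem}\label{th:osc}
Let $\omega$ be line-ergodic and satisfy \eqref{eq:nonosc}. Fix $(\bk,f)$ and a rational direction. For almost every speed, $\pi(\widetilde A^{\,T})\Omega\to0$ in norm for all $A\in\Alg$. If $\omega$ is also $(\tau',\beta)$-KMS, then $\pi(\widetilde A^{\,T})\to0$ strongly at the same speeds.
\end{theorem}

\section{Ergodicity along lattice lines from locality}\label{sec:factor}

The following fact is standard; see \cite{KR} and \cite[Example 4.3.24]{BR1}. It is needed only to apply the theorems to factor states. We include the proof to show that no estimate on the dynamics enters.

\begin{prop}\label{prop:factor}
An invariant factor state satisfies \eqref{eq:line} and \eqref{eq:nonosc}.
\end{prop}

\begin{proof}
Let $A\in\Aloc$ and $\bn\ne\bz$. The sequence $\pi(\iota_{m\bn}A)$ lies in a ball of $\pi(\Alg)''$, which is compact in the weak operator topology. Each local observable commutes with $\iota_{m\bn}A$ for large $m$. Every cluster point of the sequence therefore lies in $\pi(\Alg)'$ as well, and is a scalar. Its expectation in $\Omega$ is $\omega(A)$ by invariance. Hence the sequence converges weakly to $\omega(A)\one$, and $\omega(\iota_{m\bn}(A)B)\to\omega(A)\omega(B)$ for all $B$. Both claims follow.
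\end{proof}

\section{Proofs of the Projection and Ergodicity Theorems}\label{sec:proof}

\begin{lem}[Integration over the inverse speed]\label{lem:key}
On a separable Hilbert space, let $(W_t)_{t\in\R}$ be a strongly continuous unitary group and $S$ a unitary operator commuting with it. Let $P_s$ project onto the vectors fixed by $SW_s$, and $Q$ onto those fixed by every $W_t$. Then $P_s=P_0Q$ for almost every $s\in\R$.
\end{lem}

\begin{proof}
Fix vectors $\phi,\psi$ and a real $b\neq0$. By Theorem \ref{th:vn},
\begin{equation}\label{eq:sweep}
 \int_0^bW_{ms}\psi\,ds=\frac1m\int_0^{mb}W_t\psi\,dt\;\longrightarrow\;b\,Q\psi
 \qquad(m\to\infty).
\end{equation}
By the same theorem, $s\mapsto P_s\psi$ is the pointwise limit of the continuous functions $\frac1N\sum_{m=0}^{N-1}S^mW_{ms}\psi$, whose norms are at most $\|\psi\|$. Bounded convergence gives
\begin{align*}
 \int_0^b\langle\phi,P_s\psi\rangle\,ds
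 &=\lim_{N\to\infty}\frac1N\sum_{m=0}^{N-1}\Big\langle\phi,\,S^m\!\int_0^bW_{ms}\psi\,ds\Big\rangle\\
 &=\lim_{N\to\infty}\frac bN\sum_{m=0}^{N-1}\langle\phi,S^mQ\psi\rangle
 \;=\;b\,\langle\phi,P_0Q\psi\rangle .
\end{align*}
The second equality holds because, by \eqref{eq:sweep} and $\|S^m\|\le1$, we have changed the summands by a sequence tending to zero. The third is Theorem \ref{th:vn} for $S$. Differentiating in $b$, we find $\langle\phi,P_s\psi\rangle=\langle\phi,P_0Q\psi\rangle$ for almost every $s$. Now let $\phi$ and $\psi$ run through a countable orthonormal basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proj}]
Take $S=U(\bn,0)$ and $W_t=U(\bz,t)$, so that $SW_s=U(\bn,s)$. By \eqref{eq:U},
\begin{equation}\label{eq:corr}
 \omega\big(\iota_{m\bn}(A)B\big)=\big\langle U(\bn,0)^m\pi(A^*)\Omega,\;\pi(B)\Omega\big\rangle .
\end{equation}
With Theorem \ref{th:vn}, the hypothesis \eqref{eq:line} thus says that $P_0$ and $P_\Omega$ have the same matrix elements on the dense subspace $\pi(\Aloc)\Omega$. So $P_0=P_\Omega$. Since $Q\Omega=\Omega$, Lemma \ref{lem:key} gives $P_s=P_\Omega Q=P_\Omega$ for almost every $s$. The substitution $v=|\bn|/s$ preserves null sets.
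\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $\bq=\bn/|\bn|$. Changing the signs of both $v$ and $\bn$ leaves $\bv$ unchanged, so it suffices to treat almost every $v>0$. Take any $v>0$ at which the conclusion of Theorem \ref{th:proj} holds, and put
\[
 s=|\bn|/v,\qquad V=U(\bn,s),\qquad R_t=U(\floor{\bv t},t),\qquad \psi=\pi(A)\Omega-\omega(A)\Omega .
\]
The vector in \eqref{eq:vector} is $\frac1T\int_0^TR_t\psi\,dt$. Since $\bv s=\bn$ is a lattice vector, $R_{t+ms}=R_tV^m$. Cutting $[0,T]$ into $N=\floor{T/s}$ intervals of length $s$ and a remainder, we get
\[
 \int_0^TR_t\psi\,dt=\int_0^sR_t\sum_{m=0}^{N-1}V^m\psi\,dt+\int_{Ns}^TR_t\psi\,dt .
\]
Each $R_t$ is unitary and $Ns\le T$, so for $T\ge s$,
\begin{equation}\label{eq:periods}
 \Big\|\frac1T\int_0^TR_t\psi\,dt\Big\|\le\Big\|\frac1N\sum_{m=0}^{N-1}V^m\psi\Big\|+\frac sT\,\|\psi\| .
\end{equation}
By Theorem \ref{th:vn} and the choice of $v$, the right side tends to $\|P_\Omega\psi\|=0$. This proves \eqref{eq:vector} for every $A$. The average in \eqref{eq:main} equals $\langle\pi(\overline{A^*}^{\,T})\Omega,\pi(B)\Omega\rangle$, so \eqref{eq:main} follows from \eqref{eq:vector} for $A^*$.
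\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
With $Y_j=\pi(\overline{A_j}^{\,T_j})$ and $a_j=\omega(A_j)$,
\[
 Y_1\cdots Y_r\Omega-a_1\cdots a_r\Omega=\sum_{j=1}^ra_{j+1}\cdots a_r\;Y_1\cdots Y_{j-1}\,(Y_j\Omega-a_j\Omega).
\]
Each term tends to zero, by \eqref{eq:vector} and the bounds $\|Y_i\|\le\|A_i\|$.
\end{proof}

\begin{remark}
The speed $v=\infty$ has no special role. The projections $P_0$ and $Q$ commute, so $P_0Q$ projects onto the vectors fixed both by $U(\bn,0)$ and by time evolution. Hence $P_\Omega\le P_0Q\le P_s$ for every $s$, in any invariant state. By Lemma \ref{lem:key}, if $P_s=P_\Omega$ for a single value of $s$, then $P_s=P_\Omega$ for almost every $s$.
\end{remark}

\section{Proof of Strong Operator Convergence in KMS States}\label{sec:kms}

\begin{proof}[Proof of Theorem \ref{th:kms}]
Put $X_T=\overline A^{\,T}-\omega(A)\one$. Then $\|X_T\|\le2\|A\|$, and $\pi(X_T)\Omega\to0$ by \eqref{eq:vector}. For $B\in\mathfrak D$, the KMS condition \eqref{eq:kms} and the Cauchy--Schwarz inequality give
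\begin{align}
 \|\pi(X_T)\pi(B)\Omega\|^2
 &=\omega(B^*X_T^*X_TB)=\omega\big(X_T^*X_TB\,\tau'_{i\beta}(B^*)\big)\nonumber\\
 &\le\|\pi(X_T)\Omega\|\;\|X_T\|\;\|B\,\tau'_{i\beta}(B^*)\|\;\longrightarrow\;0 .\label{eq:cs}
\end{align}
The uniformly bounded operators $\pi(X_T)$ thus tend to zero on the dense subspace $\pi(\mathfrak D)\Omega$, and hence on all of $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kms}]
Multiplication is jointly continuous in the strong operator topology on bounded sets. In any product we may therefore replace each represented ray average by its scalar limit from Theorem \ref{th:kms}. This gives both claims.
\end{proof}

\section{Proof of the Ergodic Theorem with Oscillations}\label{sec:osc}

\begin{proof}[Proof of Theorem \ref{th:osc}]
As before, let $\bq=\bn/|\bn|$, $v>0$, $s=|\bn|/v$ and $\psi=\pi(A)\Omega-\omega(A)\Omega$. Apply Lemma \ref{lem:key} to
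\[
 S=e^{i\bk\cdot\bn}U(\bn,0),\qquad W_t=e^{-ift}U(\bz,t).
\]
If $\bk\cdot\bn\in2\pi\Z$, then $P_0=P_\Omega$ as in Section \ref{sec:proof}. Otherwise \eqref{eq:nonosc} and \eqref{eq:corr} give $P_0=0$. In both cases $P_0\psi=0$. The projections $P_0$ and $Q$ commute, being strong limits of commuting averages. So $P_s\psi=QP_0\psi=0$ for all $s$ outside a null set that does not depend on $A$.

The unitaries $R_t=e^{i(\bk\cdot\bv-f)t}U(\floor{\bv t},t)$ satisfy $R_{t+ms}=R_tV^m$ with $V=SW_s$, and $\pi(\widetilde A^{\,T})\Omega=\frac1T\int_0^TR_t\psi\,dt$. This tends to zero by \eqref{eq:periods}. In the KMS case, apply \eqref{eq:cs} with $X_T=\widetilde A^{\,T}$.
\end{proof}

\appendix

\section{The mean ergodic theorem}\label{app:vn}

We recall the argument of Riesz \cite{R} for Theorem \ref{th:vn}. A vector is orthogonal to all the differences $W_u\phi-\phi$ exactly when it is fixed by the group. The fixed vectors and these differences therefore span a dense subspace. The average $\frac1T\int_0^TW_t\,dt$ leaves a fixed vector unchanged, and sends $W_u\phi-\phi$ to a vector of norm at most $2|u|\,\|\phi\|/|T|$. As the averages are contractions, they converge strongly to $Q$. The discrete case is the same, with the differences $V\phi-\phi$ and the bound $2\|\phi\|/N$.

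\section{Remark on the exceptional speeds}

The theorems of \cite{AD} are stated for almost every speed, but the proof there shows that the exceptional set is countable. This refinement is not used above. For completeness, we show that it too holds for line-ergodic states.

Take $S$, $W_t$ and $P_s$ as in the proof of Theorem \ref{th:proj}, restricted to $\Omega^\perp$, where $P_0=0$. By separability, it suffices to show that for each $\psi$ and $\varepsilon>0$, a bounded interval contains only finitely many $s$ with $\|P_s\psi\|\ge\varepsilon$. Suppose not. Then there are such points $s_j\to s$, with $s_j\ne s$, for which $\phi_j=P_{s_j}\psi$ has a weak limit $\phi$. We have $\langle\psi,\phi\rangle=\lim_j\|\phi_j\|^2\ge\varepsilon^2$, so $\phi\neq0$.

By strong continuity, if $t_j\to t$ and $\chi_j\to\chi$ weakly, then $W_{t_j}\chi_j\to W_t\chi$ weakly. Hence $SW_{s_j}\phi_j=\phi_j$ gives $SW_s\phi=\phi$, and so $\chi_j=P_s\phi_j$ also tends weakly to $\phi$. Since $P_s$ commutes with $SW_{s_j}$, the vector $\chi_j$ is fixed by both $SW_s$ and $SW_{s_j}$, and therefore by $W_{s_j-s}$. Given $t\in\R$, choose $t_j\in(s_j-s)\Z$ with $t_j\to t$. Then $W_{t_j}\chi_j=\chi_j$ gives $W_t\phi=\phi$. It follows that $S\phi=\phi$, which contradicts $P_0=0$.

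\begin{thebibliography}{99}

\bibitem{A} D.~Ampelogiannis, \emph{Application of the theory of $C^*$-algebras to the emergence of hydrodynamics in quantum many-body systems}, Ph.D. thesis, King's College London, arXiv:2601.08601.

\bibitem{AD} D.~Ampelogiannis and B.~Doyon, Almost everywhere ergodicity in quantum lattice models, arXiv:2112.12730.

\bibitem{AD2} D.~Ampelogiannis and B.~Doyon, Long-time dynamics in quantum spin lattices: ergodicity and hydrodynamic projections at all frequencies and wavelengths, arXiv:2112.12747.

\bibitem{BLM} V.~Bergelson, A.~Leibman and C.~G.~Moreira, From discrete- to continuous-time ergodic theorems, Ergodic Theory Dynam. Systems \textbf{32} (2012), arXiv:1109.1800.

\bibitem{BR1} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{BR2} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

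\bibitem{D} B.~Doyon, Hydrodynamic projections and the emergence of linearised Euler equations in one-dimensional isolated systems, Commun. Math. Phys. \textbf{391} (2022), arXiv:2011.00611.

\bibitem{KR} D.~Kastler and D.~W.~Robinson, Invariant states in statistical mechanics, Commun. Math. Phys. \textbf{3} (1966), 151--180.

\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{PS} C.~Pugh and M.~Shub, Ergodic elements of ergodic actions, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{R} F.~Riesz, Some mean ergodic theorems, J. London Math. Soc. \textbf{13} (1938), 274--278.

\bibitem{RRS} E.~A.~Robinson Jr., J.~Rosenblatt and A.~A.~\c{S}ahin, Directional ergodicity and weak mixing for actions of $\R^d$ and $\Z^d$, arXiv:2203.06710.

\bibitem{Sun} W.~Sun, Weak ergodic averages over dilated measures, arXiv:1809.06916.

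\end{thebibliography}

\end{document}
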